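\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Norm}[1]{\lVert #1\rVert}

\title[Majorization and interpolation by a change of variable]{Majorization and interpolation of $L_p$-spaces by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p\leq q\leq\infty$, with $p$ finite. A theorem of Cadilhac states that a quasi-Banach symmetric space on an interval is an interpolation space for $(L_p,L_q)$ exactly when it is left-$p$-monotone and right-$q$-monotone. We give a short, self-contained proof. The required operators are written down from one monotone change of variable, without Sparr's theorem, discretization or partition lemmas. The function space version of a conjecture of Levitina, Sukochev and Zanin follows.
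\end{abstract}

\maketitle

\section{Introduction}

This note concerns the description, by means of majorization, of the interpolation spaces between two Lebesgue spaces. Fix $\alpha\in(0,\infty]$, write $L_p=L_p(0,\alpha)$, and let $f^*$ be the nonincreasing rearrangement of $|f|$. Two orders are involved:
\begin{itemize}
\item \emph{left-majorization}, $f\succ g$, means that $\int_0^t f^*\geq\int_0^t g^*$ for all $t\in(0,\alpha)$;
\item \emph{right-majorization}, $f\triangleright g$, means that $\int_t^\alpha f^*\geq\int_t^\alpha g^*$ for all $t\in(0,\alpha)$.
\end{itemize}
A symmetric space $E$ is \emph{left-$p$-monotone} with constant $C$ if the conditions $f\in E$, $g\in L_0$ and $|f|^p\succ|g|^p$ imply that $g\in E$ and $\Norm{g}_E\leq C\Norm{f}_E$. Using $|f|^q\triangleright|g|^q$ instead defines \emph{right-$q$-monotone} spaces. Every symmetric space counts as right-$\infty$-monotone. The remaining terminology is recalled in Section \ref{sec:prelim}.

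Our purpose is to give a simple proof of the main theorem of \cite{Cad} (Theorem 4.1 there, completed by Remark 4.4 for $q=\infty$).

\begin{theorem}[Cadilhac]\label{thm:main}
Let $0<p\leq q\leq\infty$ with $p<\infty$, and let $E$ be a quasi-Banach symmetric space on $(0,\alpha)$. The following are equivalent:
\begin{enumerate}
\item $E$ is both left-$p$-monotone and right-$q$-monotone;
\item $E$ is an interpolation space for $(L_p,L_q)$.
\end{enumerate}
\end{theorem}

No convexity, separability or Fatou property is assumed. The theorem was motivated by a conjecture of Levitina, Sukochev and Zanin on sequence spaces \cite{LSZ}. It yields the analogue of that conjecture for function spaces \cite[Theorem 1.2]{Cad}.

\begin{theorem}[Cadilhac]\label{thm:conj}
Let $0<q<\infty$. A quasi-Banach symmetric space on $(0,\alpha)$ is right-$q$-monotone exactly when it is an interpolation space for $(L_p,L_q)$ for some $p\in(0,q]$.
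\end{theorem}

\subsection*{Earlier proofs}
For Banach spaces, results of this kind go back to Calder\'on \cite{Cal} and Mityagin \cite{Mit}. They were developed by Lorentz and Shimogaki \cite{LS}, Sparr \cite{Spa}, Cwikel \cite{Cwi}, and Arazy and Cwikel \cite{AC}. The difficult implication in Theorem \ref{thm:main} is $(2)\Rightarrow(1)$, where a majorization must be turned into a linear operator. We know of two proofs covering all exponents.

In \cite{Cad}, left-monotonicity comes from reiteration and from an operator which is built after the functions have been discretized, truncated and rearranged. Right-monotonicity is deduced from Sparr's theorem that $(L_p,L_q)$ is a Calder\'on couple, together with a theorem of Hiai on stochastic maps and a H\"older inequality for positive operators.

Cadilhac, Sukochev and Zanin \cite{CSZ} construct the operators directly. They use three partition lemmas, originating in work of Braverman and Mekler, to reduce a majorization to countably many majorizations between functions with at most two values. They then take a direct sum of elementary operators.

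The endpoint $p=0$ and sequence spaces, which we do not consider, are treated in \cite{CSZ} and \cite{ACN}. An abstract Arazy--Cwikel theorem is proved in \cite{AN}; its version for interpolation spaces takes the Calder\'on property as a hypothesis.

\subsection*{The present proof}
In Section \ref{sec:operators} we treat both majorizations with the formula
\[
Tu=g\cdot\frac{u\circ\varphi}{f\circ\varphi},\qquad \varphi=F^{-1}\circ G,
\]
where $F$ and $G$ are primitives of $f^s$ and $g^s$, and $s$ is $p$ or $q$. This operator sends $f$ to $g$ and is a contraction on $L_s$. With $s=p$, it is applied in \cite[Proposition 3.2]{Cad} to specially prepared step functions. Our observation is that it works for arbitrary nonincreasing functions, and on both sides. Boundedness at the other exponent only requires a one-sided bound on the weight $g/(f\circ\varphi)$, and each bound takes one line:
\begin{itemize}
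\item for left-majorization, the weight is at most $1$ once $f^p$ has been doubled;
\item for right-majorization, the weight is at least $1$ on $\{g>f\}$, and elsewhere a multiplication operator suffices.
\end{itemize}
These two bounds replace the machinery described above. The separation of $\{g>f\}$ from $\{g\leq f\}$ also appears in the partition lemmas of \cite{CSZ}.

In Section \ref{sec:main} we prove Theorem \ref{thm:main}. For $(1)\Rightarrow(2)$ we keep the known plan \cite{Cwi,CN,Cad}: Holmstedt's estimate covers $(0,\alpha)$ by two sets, one for each majorization. We shorten the ensuing decomposition, \cite[Lemma 4.2]{Cad}, by taking the minimum of two concave primitives, which is the usual formula for a greatest lower bound in the majorization order. Theorem \ref{thm:conj} is deduced in Section \ref{sec:conj}. Apart from basic facts on integration and rearrangements, everything we use is proved below.

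\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces}
Let $L_0$ be the space of a.e.\ finite measurable functions $f$ on $(0,\alpha)$ such that $\{|f|>\lambda\}$ has finite measure for some $\lambda$. For such $f$, the rearrangement $f^*$ is finite on $(0,\alpha)$, and we take it right-continuous. A \emph{symmetric space} is a nonzero quasi-Banach space $E\subset L_0$ such that $f\in E$, $g\in L_0$ and $g^*\leq f^*$ imply $g\in E$ and $\Norm{g}_E\leq\Norm{f}_E$. We fix $\kappa\geq1$ with $\Norm{f+g}_E\leq\kappa(\Norm{f}_E+\Norm{g}_E)$.

We shall use the standard inequality \cite[Chapter 2]{BS}
\begin{equation}\label{eq:sum}
(u+v)^*(x+t)\leq u^*(x)+v^*(t).
\end{equation}
Taking $u=f\Ind_{(t,\alpha)}$ and $v=f-u$, so that $v^*(t)=0$, gives
\begin{equation}\label{eq:tail}
\Norm{f^*\Ind_{(t,\alpha)}}_q\leq\Norm{f\Ind_{(t,\alpha)}}_q,\qquad 0<q\leq\infty.
\end{equation}

\subsection{Interpolation of $L_p$-spaces}
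Until the end of Section \ref{sec:main}, the exponents $p$ and $q$ are as in Theorem \ref{thm:main}.

\begin{definition}
We call $E$ an \emph{interpolation space} for $(L_p,L_q)$, with constant $C$, if $L_p\cap L_q\subset E\subset L_p+L_q$ and every linear operator on $L_p+L_q$ which is a contraction on $L_p$ and on $L_q$ maps $E$ to $E$ with norm at most $C$.
\end{definition}

For $f\in L_0$ and $t\in(0,\alpha)$, put
\[
P_t(f)=t^{-1/p}\Norm{f^*\Ind_{(0,t)}}_p,\qquad Q_t(f)=t^{-1/q}\Norm{f^*\Ind_{(t,\alpha)}}_q,
\]
and $N_t(f)=\max(P_t(f),Q_t(f))$. Then $|f|^p\succ|g|^p$ means that $P_t(g)\leq P_t(f)$ for all $t$, and $|f|^q\triangleright|g|^q$ means that $Q_t(g)\leq Q_t(f)$ for all $t$. We give the latter notation the same meaning when $q=\infty$. It then says that $g^*\leq f^*$, in agreement with the convention made in the introduction.

The next lemma is a form of Holmstedt's estimate \cite{Hol}.

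\begin{lemma}\label{lem:holmstedt}
Let $t\in(0,\alpha)$ and $c=2^{1+2/p}$.
\begin{enumerate}
\item If $N_t(f)<\infty$, then $f=u+v$ with $\max(t^{-1/p}\Norm{u}_p,\,t^{-1/q}\Norm{v}_q)\leq N_t(f)$.
\item If $u\in L_p$ and $v\in L_q$, then $N_t(u+v)\leq c\max(t^{-1/p}\Norm{u}_p,\,t^{-1/q}\Norm{v}_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We take $u=f\Ind_S$ and $v=f-u$. If $q=\infty$, the set $S=\{|f|>f^*(t)\}$ works, since its measure is at most $t$. If $q<\infty$, the sets $\{|f|>\lambda\}$ with $\lambda>0$ have finite measure, so $\{|f|\geq f^*(t)\}$ has measure at least $t$. Enlarge $S$ inside this set until its measure is $t$. Then $|u|$ and $|v|$ are equimeasurable with $f^*\Ind_{(0,t)}$ and $f^*\Ind_{(t,\alpha)}$ respectively.

(2) H\"older's inequality gives $P_t(v)\leq t^{-1/q}\Norm{v}_q$. With $m=t^{-1/p}\Norm{u}_p$ we have $u^*(t)\leq m$, and therefore $Q_t(u)\leq m$. Indeed, this is immediate for $q=\infty$, and otherwise $Q_t(u)^q\leq m^{q-p}t^{-1}\Norm{u}_p^p=m^q$. The corresponding bounds for $P_t(u)$ and $Q_t(v)$ are trivial, so
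\begin{equation}\label{eq:single}
N_t(u)\leq t^{-1/p}\Norm{u}_p,\qquad N_t(v)\leq t^{-1/q}\Norm{v}_q.
\end{equation}
Let $U=u^*(\cdot/2)$ and $V=v^*(\cdot/2)$ on $(0,\alpha)$. By \eqref{eq:sum}, $(u+v)^*\leq2\max(U,V)$, whence
\[
N_t(u+v)\leq2^{1+1/p}\max(N_t(U),N_t(V)).
\]
Now apply \eqref{eq:single} to $U$ and $V$, and use $\Norm{U}_p\leq2^{1/p}\Norm{u}_p$ and $\Norm{V}_q\leq2^{1/p}\Norm{v}_q$.
\end{proof}

In particular, $P_t$ and $Q_t$ are finite on $L_p+L_q$.

\section{Majorization and changes of variable}\label{sec:operators}

The main step of the proof is the following statement.

\begin{proposition}\label{prop:operator}
Let $f=f^*\in L_p+L_q$ and $g=g^*\in L_0$. Suppose that $f^p\succ g^p$ or that $f^q\triangleright g^q$. Then $g=Tf$ for some linear operator $T$ on $L_p+L_q$ whose norms on $L_p$ and on $L_q$ are at most $2^{1/p}$.
\end{proposition}

Our only tool is the substitution rule, in the following form.

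\begin{lemma}\label{lem:subst}
Let $0<s<\infty$, and let $f$ and $g$ be strictly positive nonincreasing functions on open intervals $I$ and $J$ respectively. Let $F$ and $G$ be indefinite integrals of $f^s$ and $g^s$ such that $G(J)\subset F(I)$. Put
\[
\varphi=F^{-1}\circ G:J\to I,\qquad w=\frac{g}{f\circ\varphi}.
\]
Then every Borel function $v\geq0$ satisfies
\begin{equation}\label{eq:subst}
\int_J w^s\,(v\circ\varphi)\leq\int_I v.
\end{equation}
\end{lemma}

\begin{proof}
The functions $F$ and $G$ are strictly increasing and locally absolutely continuous. With $\psi=(v/f^s)\circ F^{-1}$, we get
\[
\int_J w^s\,(v\circ\varphi)=\int_J(\psi\circ G)\,g^s=\int_{G(J)}\psi\leq\int_{F(I)}\psi=\int_I(\psi\circ F)\,f^s=\int_I v.\qedhere
\]
\end{proof}

Since $w>0$, inequality \eqref{eq:subst} shows that preimages of null sets under $\varphi$ are null. Thus $u\mapsto u\circ\varphi$ is well defined on classes of measurable functions.

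\begin{proof}[Proof of Proposition \ref{prop:operator}]
We may assume that $g\neq0$. Let $I$ and $J$ be the interiors of the intervals $\{f>0\}$ and $\{g>0\}$.

\smallskip
\emph{Case 1: $f^p\succ g^p$.} After multiplying $f$ by $2^{1/p}$, we have
\[
F(t):=\int_0^t f^p\ \geq\ 2G(t),\qquad\text{where } G(t):=\int_0^t g^p,
\]
and we must find a contraction. For $t\in J$ we have $0<G(t)<F(t)$, while $F(I)=(0,\sup F)$. So Lemma \ref{lem:subst} applies with $s=p$, and $\varphi(t)<t$. Since $f$ and $g$ are nonincreasing,
\[
t\,g(t)^p\leq G(t)\leq F(t)-G(t)=\int_{\varphi(t)}^t f^p\leq t\,f(\varphi(t))^p.
\]
Hence $w\leq1$. Define $Tu=w\,(u\circ\varphi)$ on $J$ and $Tu=0$ elsewhere. Then $Tf=g$ a.e., and $T$ is a contraction on $L_\infty$. For $p\leq r<\infty$ we have $w^r\leq w^p$, so \eqref{eq:subst} gives
\[
\Norm{Tu}_r^r\leq\int_J w^p\,(|u|^r\circ\varphi)\leq\Norm{u}_r^r.
\]

\emph{Case 2: $f^q\triangleright g^q$.} If $q=\infty$, then $g\leq f$ and Case 1 applies. Otherwise, put
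\[
F(t)=-\int_t^\alpha f^q,\qquad G(t)=-\int_t^\alpha g^q.
\]
For $t\in J$ we have $F(t)\leq G(t)<0$. Thus $t\in I$, and $G(t)\in F(I)$ because $F$ tends to $0$ at the right end of $I$. So Lemma \ref{lem:subst} applies with $s=q$, and $\varphi(t)\geq t$. On the set $D=\{t\in J:g(t)>f(t)\}$ we obtain
\[
f(\varphi(t))\leq f(t)<g(t).
\]
Hence $w\geq1$ on $D$. Outside $D$ we have $g\leq f$ a.e. With the convention $0/0=0$, define
\[
Tu=\begin{cases} w\,(u\circ\varphi)&\text{on }D,\\ (g/f)\,u&\text{outside }D.\end{cases}
\]
Then $Tf=g$ a.e. For $0<r\leq q$ we have $w^r\leq w^q$ on $D$, so \eqref{eq:subst} gives
\[
\Norm{Tu}_r^r\leq\int_D w^q\,(|u|^r\circ\varphi)+\Norm{u}_r^r\leq2\Norm{u}_r^r.
\]
In both cases, taking $r=p$ and $r=q$ completes the proof.
\end{proof}

\begin{remark}
Some enlargement of $f$ is needed in Case 1. For $p=\alpha=1$, $f(t)=2-2t$ and $g=1$, we have $f\succ g$, but without enlarging $f$ the weight would be $w(t)=1/(2\sqrt{1-t})$, which is unbounded.
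\end{remark}

\section{Interpolation spaces for the couple $(L_p,L_q)$}\label{sec:main}

One half of the main theorem is now immediate.

\begin{proof}[Proof of Theorem \ref{thm:main}, $(2)\Rightarrow(1)$]
Let $E$ be an interpolation space with constant $C$. Let $f\in E$ and $g\in L_0$ satisfy $|f|^p\succ|g|^p$ or $|f|^q\triangleright|g|^q$. Since $f^*\in E\subset L_p+L_q$, Proposition \ref{prop:operator} gives $g^*=Tf^*$, where $2^{-1/p}T$ is a contraction on $L_p$ and on $L_q$. Therefore $g\in E$ and $\Norm{g}_E\leq2^{1/p}C\Norm{f}_E$.
\end{proof}

For the other half, we show that the choice between the two majorizations may be allowed to depend on $t$.

\begin{lemma}\label{lem:split}
Let $E$ be left-$p$-monotone and right-$q$-monotone, both with constant $C$. Let $f,g\in L_p+L_q$, with $f\in E$. Suppose that for each $t\in(0,\alpha)$,
\[
P_t(g)\leq P_t(f)\qquad\text{or}\qquad Q_t(g)\leq Q_t(f).
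\]
Then $g\in E$ and $\Norm{g}_E\leq2\kappa C\Norm{f}_E$.
\end{lemma}

\begin{proof}
We may assume that $f=f^*$ and $g=g^*$. Let $A$ and $B$ be the Borel sets on which the first and the second inequality hold, so that $A\cup B=(0,\alpha)$.

Put $F(t)=\int_0^tf^p$, $G(t)=\int_0^tg^p$ and $H=\min(F,G)$. The function $H$ is concave and nondecreasing, and $H(0+)=0$. Hence $H(t)=\int_0^th^p$ for some nonincreasing $h\geq0$, and $H\leq F$ says that $f^p\succ h^p$. The nonnegative function $G-H$ vanishes on $A$, so it has a minimum at each point of $A$. Its derivative is $g^p-h^p$ a.e., and it follows that $h=g$ a.e.\ on $A$.

Next put $l=g\Ind_B$ and fix $t$. If $B\cap[t,\alpha)$ is empty, then $Q_t(l)=0$ by \eqref{eq:tail}. Otherwise this set has a least element $b$, because $Q_x(f)$ and $Q_x(g)$ are right-continuous in $x$. Then \eqref{eq:tail} gives
\[
\Norm{l^*\Ind_{(t,\alpha)}}_q\leq\Norm{l\Ind_{(t,\alpha)}}_q\leq\Norm{g\Ind_{(b,\alpha)}}_q\leq\Norm{f\Ind_{(b,\alpha)}}_q\leq\Norm{f\Ind_{(t,\alpha)}}_q.
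\]
Thus $f^q\triangleright l^q$.

Both $h$ and $l$ therefore lie in $E$, with quasi-norm at most $C\Norm{f}_E$. Since $g\leq h+l$ a.e., the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)$]
Let $C$ be a constant for both monotonicity properties. Since $E\neq\{0\}$, there is $a\in(0,\alpha)$ such that $e=\Ind_{(0,a)}\in E$. We begin with the two inclusions, which turn out to be continuous.

Let $f\in E$ and $0\leq m<\infty$. If $m\leq P_a(f)$, then $|f|^p\succ(me)^p$, because $P_t(f)$ is nonincreasing and $t^{1/p}P_t(f)$ is nondecreasing in $t$. If $m\leq Q_a(f)$, then $|f|^q\triangleright(me)^q$, because $t^{1/q}Q_t(f)\geq ma^{1/q}=\Norm{me}_q$ for $t<a$, and $Q_t(me)=0$ for $t\geq a$. In either case $m\Norm{e}_E\leq C\Norm{f}_E$. Hence $N_a(f)\leq C\Norm{f}_E/\Norm{e}_E$, and $E\subset L_p+L_q$ by Lemma \ref{lem:holmstedt}(1).

Let $g\in L_p\cap L_q$ and put $m=\max_{s\in\{p,q\}}(a/2)^{-1/s}\Norm{g}_s$. Then $P_t(g)\leq P_t(me)$ for $t\geq a/2$, and $Q_t(g)\leq Q_t(me)$ for $t\leq a/2$. By Lemma \ref{lem:split}, $g\in E$ and $\Norm{g}_E\leq2\kappa Cm\Norm{e}_E$.

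Finally, let $T$ be a contraction on $L_p$ and on $L_q$, and let $f\in E$. Given $t$, write $f=u+v$ as in Lemma \ref{lem:holmstedt}(1). Part (2) of that lemma, applied to $Tu$ and $Tv$, gives
\[
N_t(Tf)\leq cN_t(f)=\max(P_t(cf),Q_t(cf)).
\]
According to which term attains the maximum, $P_t(Tf)\leq P_t(cf)$ or $Q_t(Tf)\leq Q_t(cf)$. By Lemma \ref{lem:split}, $Tf\in E$ and $\Norm{Tf}_E\leq2\kappa cC\Norm{f}_E$.
\end{proof}

\begin{remark}
The consequence of Sparr's theorem used in \cite{Cad} now follows as well. Let $K_\tau(f)=\inf\{\Norm{u}_p+\tau\Norm{v}_q:f=u+v\}$. For $\tau=t^{1/p-1/q}$, Lemma \ref{lem:holmstedt} gives
\[
c^{-1}N_t(f)\leq t^{-1/p}K_\tau(f)\leq2N_t(f).
\]
If $K_\tau(g)\leq K_\tau(f)$ for all $\tau>0$, then $N_t(g)\leq N_t(2cf)$ for all $t$. So, by Theorem \ref{thm:main} and Lemma \ref{lem:split}, every symmetric interpolation space for $(L_p,L_q)$ is $K$-monotone.
\end{remark}

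\section{Application to right-monotone spaces}\label{sec:conj}

To obtain Theorem \ref{thm:conj}, it remains to see that left-$p$-monotonicity is automatic for small $p$. This is known, and the argument below is the classical estimate of a Hardy operator by dilations \cite{Boy,Mon}.

\begin{lemma}\label{lem:smallp}
Let $E$ be a symmetric space and $\lambda=4\kappa^2$. Then $E$ is left-$p$-monotone for every $p>0$ such that $\lambda^p<2$.
\end{lemma}

\begin{proof}
Let $f=f^*\in E$, and put $f_n(t)=f(2^{-n}t)$ on $(0,\alpha)$. The function $f_1$ is equimeasurable with a sum of two disjointly supported copies of $f\Ind_{(0,\alpha/2)}$. So $\Norm{f_1}_E\leq2\kappa\Norm{f}_E$, and by induction $\Norm{f_n}_E\leq(2\kappa)^n\Norm{f}_E$. Therefore
\[
\sum_{n\geq1}\kappa^n\Norm{\lambda^{-n}f_n}_E\leq\Norm{f}_E.
\]
By the quasi-triangle inequality, the partial sums $\sigma_k$ of $\sum_{n\geq1}\lambda^{-n}f_n$ converge in $E$ to some $\sigma$ with $\Norm{\sigma}_E\leq\kappa\Norm{f}_E$. For $k\geq n$ we have $(\lambda^{-n}f_n-|\sigma|)_+\leq|\sigma_k-\sigma|$. Letting $k\to\infty$ shows that $f_n\leq\lambda^n|\sigma|$ a.e.

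If $f^p\succ|g|^p$, then for almost every $t$,
\[
g^*(t)^p\leq\frac1t\int_0^t(g^*)^p\leq\frac1t\int_0^tf^p\leq\sum_{n\geq1}2^{-n}f_n(t)^p\leq\frac{\lambda^p}{2-\lambda^p}\,|\sigma(t)|^p.
\]
Hence $g\in E$ and $\Norm{g}_E\leq\kappa\lambda(2-\lambda^p)^{-1/p}\Norm{f}_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Suppose that $E$ is right-$q$-monotone. By Lemma \ref{lem:smallp} it is left-$p$-monotone for some $p<q$, so Theorem \ref{thm:main} makes it an interpolation space for $(L_p,L_q)$. The converse is contained in Theorem \ref{thm:main}.
\end{proof}

\end{document}
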